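\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\Lim}{Lim}

\title{Classifying Function Spaces of Type $L^1$ by Their Dilational Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

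\begin{document}

\begin{abstract}
We determine all function spaces on $\R^d$ that are invariant under translations and rotations, homogeneous under dilations, and isomorphic as Banach spaces to a complemented subspace of $L^1$. For $d\ge2$ there are exactly five families: weighted Fourier--$L^1$ spaces, the Besov spaces $\dot B^s_{1,1}$, potential spaces of $L^1$, and the Radon transform versions of the last two. For $d=1$ only the first three occur. No relation between the Banach space structure and the group action is assumed.

As applications, we characterize the wavelet coorbit spaces $\dot B^s_{1,1}$ intrinsically, compute the compatible dilations of all spaces in the list, and obtain the dual classification of spaces of type $L^\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Coorbit theory \cite{FG} builds function spaces from a group representation, and the resulting spaces inherit the group as a symmetry. For wavelet systems, the way the spaces depend on the dilation group is by now well understood. They are decomposition spaces \cite{FV}, and coarse geometry decides when two groups yield the same spaces \cite{FK,FVV,AFJ}. F\"uhr and Raisi-Tousi \cite{FR} used this approach to determine the matrices that leave a given scale invariant. All of these results compare spaces that are known in advance to be of coorbit or decomposition type.

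This paper studies the opposite question: to what extent do the symmetries determine the space? Symmetry alone cannot do so, since the homogeneous Sobolev, Besov and Triebel--Lizorkin spaces all share the symmetries of the classical wavelet transform. The known positive answers, for this and other groups, single out the smallest or largest invariant space, or an invariant Hilbert space \cite{Fe,AFP,AM}.

In approximation theory one has a natural further requirement, namely that the norm measures \emph{sparsity}. This means that it is the $L^1$ norm of the coefficients in some discrete or continuous dictionary, with bounded linear analysis and synthesis. Equivalently, the space is isomorphic to a complemented subspace of $L^1$. The condition says nothing about what the dictionary looks like, and in particular the dictionary need not be related to the group.

We show that for the similitude group these two requirements leave exactly five possibilities. The corresponding dictionaries are plane waves, wavelets, point singularities, ridgelets, and singularities along hyperplanes. Besides the Besov and potential spaces, the list therefore contains the spectral Barron spaces \cite{Ba}, the ridgelet spaces \cite{Ca}, and the Radon variation norms that govern shallow ReLU networks \cite{OWSS,PN}. These were introduced independently and for different purposes, and the theorem says that no further example exists.

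The closest earlier results that we know of treat one class of spaces at a time. They show that certain spaces of smooth functions in several variables are \emph{not} of type $L^1$ or $L^\infty$ \cite{He,PW,KMS}; see \cite{CW} for recent work. We are not aware of a previous classification. Our proof starts with the averaging of projections over a group, as in \cite{Ru62}. It continues in the spirit of Cohen's idempotent theorem and its additive combinatorial treatment in \cite{GS}. The interplay of translations and dilations enters through a qualitative sum-product argument, related to the ring theorem of \cite{Bo}. The two nonstandard results that we quote are the Balog--Szemer\'edi--Gowers theorem in the form given in \cite{Ta}, and a theorem of Schreiber \cite{Sc,Fi}.

\subsection{Overview of the paper}

Section 2 states the main result, Theorem \ref{thm:main}, and introduces two tools, coorbit norms and fibered norms. Section 3 determines the norm on functions with frequencies in a fixed annulus. The key step is Lemma \ref{lem:wavelet}, which extracts from the Banach space hypothesis wavelets with uniformly integrable reproducing kernels. The resulting dichotomy is Proposition \ref{prop:local}. Section 4 passes from one scale to all scales and completes the proof. Section 5 contains the applications.

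\section{Homogeneous norms and coorbit norms: Relevant definitions and results}

\subsection{Homogeneous norms of type $L^1$}

Let $H=\R^+\cdot SO(d)$ for $d\ge2$, and $H=\R^*$ for $d=1$. Write $|h|$ for the operator norm of $h\in H$. The dual orbit is $\cO=\R^d\setminus\{0\}$. Let $\cD=C_c^\infty(\cO)$ with its usual topology, and let $\mathcal T=\mathcal F^{-1}\cD$.

\begin{definition}
A continuous norm on $\mathcal T$ is \textbf{homogeneous of order $s\in\R$} if
\[
\|F(h\,\cdot-x)\|\asymp|h|^{s-d}\|F\|,
\]
uniformly in $F\in\mathcal T$, $x\in\R^d$ and $h\in H$.
\end{definition}

\begin{definition}
A separable Banach space $X$ is \textbf{of type $L^1$} if its identity is the strong limit of a sequence of operators $X\to\ell^1_{n_k}\to X$ with uniformly bounded factors. A norm is of type $L^1$ if its completion is.
\end{definition}

This property passes to isomorphic copies and to complemented subspaces. Conditional expectations show that separable complemented subspaces of any $L^1(\mu)$ have it. So do all separable $\mathcal L^1$-spaces \cite{LR}.

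Fix a radially decreasing $\phi\in C_c^\infty(\R^d)$ with $\phi=1$ for $|\xi|\le1$ and $\phi=0$ for $|\xi|\ge2$. Put
\[
g_j=\phi(2^{-j}\cdot)-\phi(2^{1-j}\cdot),\qquad \varphi_L=\sum_{|j|\le L}g_j,\qquad \cA_L=\{2^{-L}\le|\xi|\le2^L\}.
\]
Then $\varphi_L=1$ on $\cA_L$ and $\supp\varphi_L\subset\cA_{L+1}$.

Let $\cM_d$ be the set of continuous unimodular functions $m$ on $\cO$ such that $m(1,0,\dots,0)=1$ and $m\circ h$ is a multiple of $m$ for every $h\in H$. These are the functions $|\xi|^{i\tau}$, $\tau\in\R$, multiplied by an integer power of $\xi/|\xi|$ if $d\le2$, where $\R^2=\mathbb C$. Finally, $R_\theta F(t)=\int_{x\cdot\theta=t}F$ denotes the Radon transform, and $d\theta$ is normalized surface measure on $\Sp$.

\begin{theorem}\label{thm:main}
For a homogeneous norm of order $s$ with completion $X$, the following are equivalent:
\begin{enumerate}[(a)]
\item $X$ is of type $L^1$.
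\item $X$ is isomorphic to a complemented subspace of $L^1[0,1]$.
\item The norm is equivalent to one of the following, where the last two require $d\ge2$:
\begin{align*}
&\mathrm{(F)}&&\int_{\R^d}|\widehat F(\xi)|\,|\xi|^{s-d}\,d\xi,\\
&\mathrm{(B)}&&\|F\|_{\dot B^s_{1,1}(\R^d)}=\sum_{j\in\Z}2^{js}\|g_j(D)F\|_{L^1},\\
&\mathrm{(L)}&&\big\||D|^sm(D)F\big\|_{L^1(\R^d)},\quad m\in\cM_d,\\
&\mathrm{(RB)}&&\int_{\Sp}\|R_\theta F\|_{\dot B^s_{1,1}(\R)}\,d\theta,\\
&\mathrm{(RL)}&&\int_{\Sp}\big\||D|^sm(D)R_\theta F\big\|_{L^1(\R)}\,d\theta,\quad m\in\cM_1.
\end{align*}
\end{enumerate}
No two norms of this list are equivalent.
\end{theorem}

\subsection{Invariant norms in frequency domain}

Passing to $F\mapsto\||D|^{-s}F\|$ reduces the theorem to $s=0$. We then work with $f=\widehat F\in\cD$. Let $e_x(\xi)=e^{2\pi ix\cdot\xi}$ and $\check f(x)=\int fe_x\,d\xi$. A continuous seminorm on $\cD$ is called \textbf{invariant} if it is preserved by $f\mapsto e_xf$ and by $f\mapsto f\circ h$, for all $x\in\R^d$ and $h\in H$. Taking a supremum over the group turns the given norm into an equivalent invariant norm $N$. The constants $C,c>0$ depend only on $d$, $N$ and fixed cutoffs, unless we say otherwise.

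A \emph{multiplier} is a function $a=\int e_{-x}\,d\mu(x)$, where $\mu$ is a complex measure with finite moments of all orders. We write $\|a\|_A=\|\mu\|$, so that $\|f\|_A=\|\check f\|_1$ on $\cD$. This norm is invariant under affine changes of variables, and $\|\varphi_L\|_A\le2\|\phi\|_A$. Every continuous seminorm $p$ that is invariant under the modulations $f\mapsto e_xf$ satisfies
\[
p(af)\le\|a\|_A\,p(f).
\]
Two invariant norms are \textbf{locally equivalent} if they are equivalent on the functions supported in $\cA_1$. By a partition of unity, the same then holds for each $\cA_L$.

Let $d^*\xi=\frac{dr}r\,d\theta$ be the invariant measure on $\cO$. Normalize Haar measure on $H$ by $\int_Hf(h\xi)\,dh=\int f\,d^*\xi$. We write $|E|$ for either of these measures, and $\vol$ for Lebesgue measure. On a fixed annulus, $|E|\asymp\vol(E)$. For $u,f\in\cD$ put
\[
\langle u,f\rangle=\int uf\,d^*\xi,\qquad [u,f]=\int_H\|u\cdot(f\circ h)\|_A\,dh .
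\]
Then $[u,f]=[f,u]$. For $u\ne0$, the map $[u,\cdot]$ is an invariant norm. It is the $L^1$ coorbit norm with wavelet $\check u$. Let
\[
N^*(u)=\sup\{|\langle u,f\rangle|:f\in\cD,\ N(f)\le1\}.
\]

We also need smoothing operators. For large $R$, let $\kappa_R$ be the probability density on $H$ given by $\kappa_R(\exp Y)=c_R\kappa(RY)$, where $\kappa\ge0$ is a fixed even bump function on the Lie algebra. Put
\[
S_Rf(\xi)=\int_H\kappa_R(h)f(h\xi)\,dh=\int s_R(\xi,\zeta)f(\zeta)\,d^*\zeta .
\]
The kernel $s_R$ is smooth, symmetric and nonnegative, and it is supported where $|\xi-\zeta|\le C|\xi|/R$. Moreover $N(S_Rf)\le N(f)$, and $S_Rf\to f$ in $\cD$ as $R\to\infty$.

\begin{lemma}\label{lem:calderon}
Every invariant seminorm $p$ satisfies
\begin{equation}\label{eq:star}
|\langle u,v\rangle|\,p(f)\le p(v)\,[u,f]\qquad(u,v,f\in\cD).
\end{equation}
In particular, $N^*(u)N(f)\le[u,f]$, and $N^*$ is an invariant norm. Furthermore, $N^{**}\asymp N$.
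\end{lemma}
\begin{proof}
Inequality \eqref{eq:star} follows from Calder\'on's formula
\[
\langle u,v\rangle f=\int_H\big(v\,u\,(f\circ h)\big)\circ h^{-1}\,dh .
\]
Clearly $N^{**}\le N$. Conversely, let $\lambda$ be a functional of norm one with $\lambda(f)=N(f)$. The functional $f'\mapsto\lambda(S_R(\varphi_Lf'))$ has norm at most $2\|\phi\|_A$. It equals $\langle\cdot,g\rangle$ with $g(\zeta)=\varphi_L(\zeta)\lambda(s_R(\cdot,\zeta))\in\cD$. Its value at $f$ tends to $N(f)$ as $L,R\to\infty$.
\end{proof}

From now on we replace $N$ by $N^{**}$, so that
\begin{equation}\label{eq:bidual}
N(f)=\sup\{|\langle f,g\rangle|:g\in\cD,\ N^*(g)\le1\}.
\end{equation}
If $N$ is of type $L^1$, with completion $X$, there are a constant $K$ and finite rank operators $T_k\to\mathrm{id}$ (strongly) of the form
\begin{equation}\label{eq:factor}
T_kf=\sum_nw_n^*(f)\,w_n,\qquad N(w_n)\le1,\qquad\sum_n|w_n^*(f)|\le K\,N(f).
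\end{equation}
Here $w_n^*\in X^*$, and after a small perturbation $w_n\in\cD$. The dependence of $w_n$ and $w_n^*$ on $k$ is suppressed. The convergence is uniform on compact sets. We write $\Lim$ for the limit along a fixed free ultrafilter on $\mathbb N$.

\subsection{Fibered norms}

By a \textbf{leaf} we mean a line through the origin (with the origin removed) if $d\ge2$, and a point of $\cO$ if $d=1$. The space of leaves carries an $H$-invariant Riemannian metric, and we regard functions on it as functions on $\cO$. For a leaf $\lf$ and $r>0$, the function
\[
a_{\lf,r}(\xi)=\phi\big(\operatorname{dist}(\xi,\lf)/r\big)
\]
is a multiplier with $\|a_{\lf,r}\|_A\le\|\phi\|_A$. Here $\phi$ is read as a function of the radius.

\begin{definition}
An invariant norm $q$ is \textbf{fibered} if for each $f\in\cD$ there is a finite measure $\mu_f$ on the space of leaves such that $q(\chi f)=\int|\chi|\,d\mu_f$ for all smooth functions $\chi$ on that space.
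\end{definition}

\begin{lemma}\label{lem:fibered}
Let $q$ be fibered. If $d=1$, then $q(f)=c\int|f|\,d^*\xi$. If $d\ge2$, there is an invariant norm $q_1$ in dimension one with
\begin{equation}\label{eq:fibered}
q(f)=\int_{\Sp}q_1(f_\theta)\,d\theta,\qquad f_\theta(r)=f(r\theta).
\end{equation}
If $q$ is of type $L^1$, then so is $q_1$.
\end{lemma}
\begin{proof}
For $d=1$, the measures $\mu_{\varphi_L}$ patch together to an invariant measure $\mu$ on $\R^*$, and $q(f)=\int|f|\,d\mu$.

Let $d\ge2$. For $f_1\in C_c^\infty(\R^*)$ and smooth $\chi$ supported in an open hemisphere, define $(\chi\otimes f_1)(r\theta)=\chi(\theta)f_1(r)$ for $\theta$ in that hemisphere and $r\in\R^*$. Then $q(\chi\otimes f_1)$ is the integral of $|\chi|$ against a rotation invariant measure on the sphere. Hence
\[
q(\chi\otimes f_1)=2q_1(f_1)\int|\chi|\,d\theta
\]
for a continuous norm $q_1$ that is invariant under dilations by $\R^*$.

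Both sides of \eqref{eq:fibered} are additive under nonnegative partitions of unity on the space of leaves. Taking fine partitions and freezing the $\chi_i$ proves \eqref{eq:fibered} for finite sums $\sum\chi_i\otimes f_i$. These are dense in $\cD$. Apply \eqref{eq:fibered} to $e_x(\chi\otimes f_1)$ and let $\chi$ concentrate at a point. This shows that $q_1$ is modulation invariant.

Finally, for real $\chi\neq0$, the bounded maps $f_1\mapsto\chi\otimes f_1$ and $f\mapsto\int\chi(\theta)f_\theta\,d\theta$ compose to a nonzero multiple of the identity. So the completion for $q_1$ is complemented in the completion for $q$.
\end{proof}

Call a seminorm \textbf{$\gamma$-narrow} if it is a finite sum
\[
f\mapsto\sum_i\int_Hp_i\big(b_i\cdot(f\circ h)\big)\,dh,
\]
where the $p_i$ are continuous modulation invariant seminorms, and each $b_i\in\cD$ is supported over a set of leaves of diameter at most $\gamma$. Such seminorms are invariant.

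\begin{lemma}\label{lem:narrow}
Let $q_n$ be $\gamma_n$-narrow, with $\gamma_n\to0$. If $q=\Lim q_n$ is a continuous norm, then $q$ is fibered.
\end{lemma}
\begin{proof}
Fix $f$ and $\chi$, and let $\varphi_L=1$ on $\supp f$. Consider the part of $\supp f$ lying over the $\gamma$-neighborhood of a leaf $\lf$. There, $\chi-\chi(\lf)$ coincides with $(\chi-\chi(\lf))\varphi_La_{\lf,C\gamma}$, with $C$ depending on $L$. Stretch the directions orthogonal to $\lf$ by $1/\gamma$. The last function then has support of bounded diameter, and all its derivatives are $O(\gamma)$. Hence its $A$-norm is $O(\gamma)$.

Choose leaves $\lf_i$ meeting $\supp b_i$. It follows that
\[
p_i\big(b_i\cdot(\chi f)\circ h\big)=\big(|\chi(h\lf_i)|+O(\gamma_n)\big)\,p_i\big(b_i\cdot f\circ h\big).
\]
Thus $q_n(\chi f)=\int|\chi|\,d\mu_n+O(\gamma_n)q_n(f)$. The measures $\mu_n$ do not depend on $\chi$, have mass $q_n(f)$, and are supported in a fixed compact set. Take $\mu_f=\Lim\mu_n$.
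\end{proof}

\section{The local structure of norms of type $L^1$}

Throughout Sections 3 and 4, $N$ is an invariant norm satisfying \eqref{eq:bidual} and \eqref{eq:factor}. The aim of this section is the following dichotomy.

\begin{proposition}\label{prop:local}
$N$ is locally equivalent either to $\|\cdot\|_A$ or to a fibered norm.
\end{proposition}

\subsection{Wavelets adapted to the norm}

Put
\[
N_R(f)=\max_{|\alpha|\le d+1}R^{-|\alpha|}N(\partial^\alpha f).
\]
For fixed $f$ we have $N_R(f)=N(f)$ once $R$ is large.

\begin{lemma}\label{lem:wavelet}
For all large $R$ there is $u=u_R\in\cD$, supported in $\cA_1$ and with $\|u\|_\infty=1$, such that $\beta=\beta_R=\langle u,\bar u\rangle$ satisfies
\begin{equation}\label{eq:wavelet}
[u,\bar u]\le C\beta,\qquad N(\bar u)\,[u,f]\le C\beta\,N_R(f)\quad\text{if }\supp f\subset\cA_2 .
\end{equation}
\end{lemma}
\begin{proof}
Write $S=S_R$ and $s=s_R$. Compose $S$, on either side, with $l$ of the vector fields generating the action of $H$. The result is an average against a derivative of $\kappa_R$, whose $L^1$ norm is $O(R^l)$. These vector fields span the tangent spaces of $\cO$. Hence, for $f$ supported in $\cA_1$ and $|\alpha|\le d+1$,
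\begin{equation}\label{eq:deriv}
N(S\partial^\alpha f)+N(\partial^\alpha Sf)\le CR^{|\alpha|}N(f).
\end{equation}
Multiplication by $2\pi ix_je_x$ is the commutator of $\partial_j$ with multiplication by $e_x$. Using this $d+1$ times gives
\[
N(S(e_xf))\le C\min\big(1,(R/|x|)^{d+1}\big)N_R(f),
\]
and therefore
\begin{equation}\label{eq:decay}
\int_{\R^d}N(S(e_xf))\,dx\le CR^dN_R(f).
\end{equation}

With the notation of \eqref{eq:factor}, define
\[
v_n=S(g_0w_n),\qquad u_n(\zeta)=R^{-d}g_0(\zeta)\,w_n^*(s(\cdot,\zeta)).
\]
Then $\langle u_n,f\rangle=R^{-d}w_n^*(S(g_0f))$, and $N_R(v_n)\le C$ by \eqref{eq:deriv}. Since $\|u_nf\|_A=\int|\int u_nfe_x\,d\xi|\,dx$, estimate \eqref{eq:decay} gives $\sum_n\|u_nf\|_A\le CN_R(f)$. Consequently
\begin{equation}\label{eq:sumun}
\sum_n[u_n,f]\le CN_R(f)\qquad(\supp f\subset\cA_2).
\end{equation}
As $k\to\infty$,
\begin{align*}
\sum_n\langle u_n,v_n\rangle&=R^{-d}\int g_0(\zeta)\big\langle g_0\,s(\zeta,\cdot),T_ks(\cdot,\zeta)\big\rangle\,d^*\zeta\\
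&\longrightarrow R^{-d}\iint g_0(\zeta)g_0(\xi)s(\xi,\zeta)^2\,d^*\xi\,d^*\zeta .
\end{align*}
The limit is at least $c$, because $s(\cdot,\zeta)$ is a probability density on a set of measure $O(R^{-d})$. Fix $k$ so large that the numbers $a_n=|\langle u_n,v_n\rangle|$ have sum $W\ge c$.

We now select a single wavelet. By \eqref{eq:sumun}, $\sum_j\sum_na_n[u_j,v_n]\le C\sum_ja_j$. So some $j$ with $a_j>0$ satisfies $\sum_na_n[u_j,v_n]\le Ca_j$. By \eqref{eq:star} with $p=[u_j,\cdot]$,
\[
a_n^2\,[u_j,f]\le a_n[u_j,v_n]\cdot[u_n,f].
\]
Take square roots, sum over $n$ and apply the Cauchy--Schwarz inequality. This yields $W^2[u_j,f]\le Ca_jN_R(f)$.

Put $u=u_j/\|u_j\|_\infty$, $v=v_j$ and $a=|\langle u,v\rangle|$. Then
\[
[u,f]\le CaN_R(f),\qquad [u,v]\le Ca,\qquad N(v)\le C .
\]
We have $\langle\bar v,v\rangle\ge a^2/\beta$ and $[\bar v,\bar u]=[u,v]$. So \eqref{eq:star} gives $p(\bar u)\le C\beta\,p(v)/a$ for every invariant $p$. The choices $p=[u,\cdot]$ and $p=N$ prove \eqref{eq:wavelet}.
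\end{proof}

For the rest of this section let $c_h=\bar u\cdot(u\circ h)$. Then
\begin{equation}\label{eq:ch}
\int_H\|c_h\|_A\,dh\le C\beta,\qquad\int_H\|c_h\|_2^2\,dh=\beta^2,\qquad\|u\|_1\le C\beta,
\end{equation}
with Lebesgue norms taken with respect to $d^*\xi$. The last estimate follows from the first by evaluating $c_h$ at a point where $|u|=1$.

\subsection{Wavelets with small frequency support}

We use two results from additive combinatorics.

\begin{itemize}
\item (Balog--Szemer\'edi--Gowers theorem, \cite[Theorem 5.4]{Ta}.) Let $E\subset\R^d$ be open and bounded, with $\|1_E*1_E\|_2^2\ge c\vol(E)^3$. Then there are an open set $P$, a finite set $F$ and a point $\xi_0$ with $P+P\subset F+P$, $\#F\le C$, $\vol(P)\le C\vol(E)$ and $\vol(E\cap(\xi_0+P))\ge\vol(E)/C$. Here $C$ depends only on $c$.
\item (Schreiber's theorem, \cite{Sc,Fi}.) Let $\Lambda\subset\Z^d$ be infinite, with $\Lambda-\Lambda\subset\Lambda+F$ for a finite set $F$. Then $\Lambda$ has finite Hausdorff distance from a nonzero linear subspace of $\R^d$.
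\end{itemize}

\begin{lemma}\label{lem:small}
Suppose that $\beta_R\to0$ along a sequence. Then a subsequence of the probability measures $\beta_R^{-1}|u_R|^2d^*\xi$ converges weakly to a measure that gives positive mass to a leaf.
\end{lemma}
\begin{proof}
We pass to subsequences without further mention.

\emph{Step 1: A set with additive and multiplicative structure.} By \eqref{eq:ch}, some $c_h\ne0$ satisfies $\|c_h\|_2^2\ge c\beta\|c_h\|_A$. We also have
\[
\|c_h\|_2^2\le\beta,\qquad\|c_h\|_2^2\le\|c_h\|_\infty^{3/2}\|u\|_1\le C\beta\|c_h\|_A^{3/2}.
\]
Hence $\|c_h\|_A\asymp1$ and $\|c_h\|_2^2\asymp\beta$. By H\"older's inequality, $\int|\check c_h|^4\,dx\ge c\beta^3$.

Let $E=\{|u|>\eps_0\}$. Then $|c_h|\le1_E+|u|1_{\{|u|\le\eps_0\}}$, and the second summand has $L^{4/3}$ norm at most $(C\eps_0^{1/3}\beta)^{3/4}$. For small fixed $\eps_0$, the Hausdorff--Young inequality therefore gives $\|1_E*1_E\|_2^2\ge c\beta^3$. Also $|E|\le C\beta$, and so $|E|\asymp\beta$.

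Replace $E$ by the set $E\cap(\xi_0+P)$ provided by the Balog--Szemer\'edi--Gowers theorem. Then $|E|\asymp\beta$, and
\begin{equation}\label{eq:E}
\vol(lE)\le Cl^C|E|\quad(l\ge1),\qquad|\{h:E\cap h^{-1}E\ne\emptyset\}|\le C|E| ,
\end{equation}
where $lE$ is the $l$-fold sumset. The first bound holds because $lP\subset(l-1)F+P$ and $\#((l-1)F)\le l^{\#F}$. The second follows from \eqref{eq:ch}, since $\|c_h\|_A\ge\eps_0^2$ for the $h$ in question. Both bounds persist, with other constants, for open subsets of $E$ of proportional measure.

Let $\sigma_R$ be the normalized restriction of $d^*\xi$ to $E=E_R$, and let $\sigma_R\to\sigma$ weakly. It suffices to show that $\sigma$ charges a leaf. If $\sigma$ charges a proper affine subspace, let $V$ be such a subspace of minimal dimension. In that case we intersect $E_R$ with slowly shrinking neighborhoods of $V$, and so assume that $\sigma$ is carried by $V$.

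\emph{Step 2: Popular dilations.} Choose $\xi,\xi'$ independently with law $\sigma_R$, and choose $h$ uniformly among the solutions of $h\xi=\xi'$. The law of $h$ has density $|E\cap h^{-1}E|/|E|^2$. By \eqref{eq:E}, there is a fixed $\eps_1>0$ such that
\[
D_R=\{h:|E\cap h^{-1}E|\ge\eps_1|E|\}
\]
has probability at least $1/2$. These sets lie in a fixed compact set. Let $D$ be their Hausdorff limit. Then the same random experiment with $\sigma$ in place of $\sigma_R$ gives $h\in D$ with probability at least $1/2$. Moreover, for $h\in D$ the measures $\sigma$ and $h_*\sigma$ have a common minorant of mass $\eps_1$.

\emph{Step 3: The case where $\sigma$ is carried by $V$.} For $h\in D$ we have $\sigma(V\cap hV)>0$, so $hV=V$ by minimality. If $V$ is a point or a line through the origin, we are done. In the other cases $\sigma$ has no atoms, and we derive a contradiction.

If $V$ is a line missing the origin, then $hV=V$ forces $|h|=1$. So $|\xi|=|\xi'|$ with positive probability, which is impossible for an atomless measure on a line.

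Let $\dim V\ge2$. For a set of $\xi$ of positive $\sigma$-measure, $V$ is preserved by a subset of positive measure of a coset of the stabilizer $H_\xi\cong SO(d-1)$. This group is connected, so all of $H_\xi$ preserves $V$. Hence $V-\xi=\xi^\perp$, which means that $\xi$ is the point of $V$ closest to the origin. That point would be an atom.

It remains to show that $\sigma$ must charge an affine hyperplane. Assume it does not.

\emph{Step 4: The large spectrum.} Put
\[
\Phi_R(x)=\Big|\int e_x\,d\sigma_R\Big|,\qquad\Delta_R(x)=\min_{|\lambda|=1}\|e_x-\lambda\|_{L^2(\sigma_R)}=\sqrt{2-2\Phi_R(x)},
\]
and $\Lambda_R(\eps)=\{\Delta_R\le\eps\}$. The function $\Delta_R$ is even and subadditive, and $|\Phi_R(x+y)-\Phi_R(x)|\le\Delta_R(y)$. Define $\Phi$ and $\Delta$ in the same way from $\sigma$. They are the locally uniform limits of $\Phi_R$ and $\Delta_R$.

We use the moment argument of \cite{GR}. Plancherel's theorem and \eqref{eq:E} give
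\[
\int\Phi_R^2\le\frac C{|E|},\qquad\int\Phi_R^{2l}\ge\frac1{\vol(lE)}\ge\frac{c\,l^{-C}}{|E|}.
\]
The complement of $\Lambda_R(\eps)$ contributes at most $C(1-\eps^2/2)^{2l-2}/|E|$ to the second integral. Taking $l$ large, we get
\begin{equation}\label{eq:large}
\vol(\Lambda_R(\eps))\ge c_\eps/|E|\longrightarrow\infty .
\end{equation}
If $\Phi_R(x)\ge t$ and $\eps\le t/2$, then $x+\Lambda_R(\eps)$ is contained in $\{\Phi_R\ge t/2\}$, a set of volume at most $C/(t^2|E|)$. By pigeonholing, for all $t,\eps>0$ there is a number $M(t,\eps)$, independent of $R$, such that
\begin{equation}\label{eq:pigeon}
\begin{gathered}
\text{among any $M(t,\eps)$ points of $\{\Phi_R\ge t\}$,}\\
\text{there are two whose difference lies in $\Lambda_R(\eps)$.}
\end{gathered}
\end{equation}

This property passes to the limit. So $\Lambda=\{\Delta\le1/2\}$ satisfies $\Lambda-\Lambda\subset\{\Phi\ge1/2\}\subset\Lambda+F$ for a finite set $F$. We claim that $\Lambda$ is bounded.

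Otherwise, apply Schreiber's theorem to the integer points within distance $d$ of $\Lambda$. It gives a unit vector $e$ such that every ball of a fixed radius centered on $\R e$ contains a point where $\Phi\ge7/8$. On the other hand, $\sigma$ charges no hyperplane, so Wiener's theorem gives
\[
\frac1{2T}\int_{-T}^T\Phi(te+z)^2\,dt\to0\qquad(T\to\infty)
\]
for every $z$. Integrating over $z$ in a ball contradicts the uniform continuity of $\Phi$. So $\Lambda\subset\{|x|<r_0\}$ for some $r_0$.

\emph{Step 5: Producing a shorter vector.} Fix an integer $l_0\ge8/\eps_1$, and let $\eps=\sqrt{\eps_1}/(2l_0)$. By \eqref{eq:large}, $\Lambda_R(\eps)$ contains vectors of length at least $r_0$. Let $x_R$ be a shortest such vector. Then $|x_R|\to\infty$ by Step 4, and we may assume $x_R/|x_R|\to e$.

Let $h\in D_R$ and $y=h^Tx_R$. For some unimodular $\lambda$ we have $\int_{E\cap h^{-1}E}|e_y-\lambda|^2\,d\sigma_R\le\eps^2$. Hence $G=l_0^{-1}\sum_{0\le l<l_0}(\bar\lambda e_y)^l$ has norm at least $\sqrt{\eps_1}-l_0\eps=\sqrt{\eps_1}/2$ in $L^2(\sigma_R)$. Expanding $\|G\|^2$ shows that
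\begin{equation}\label{eq:fejer}
\Phi_R(l\,h^Tx_R)\ge\eps_1/8\qquad\text{for some }1\le l<l_0 .
\end{equation}

The bounded set $\{h^Te:h\in D\}$ is infinite. Otherwise, with probability at least $1/2$, we would have $e\cdot\xi'=z\cdot\xi$ for one of finitely many $z$. For given $\xi$, this confines $\xi'$ to finitely many hyperplanes.

We can therefore choose $l_0M(\eps_1/8,\eps)$ elements $h_i\in D$ with $0<|(h_i-h_j)^Te|<1/l_0$ for $i\ne j$. Let $h_{i,R}\in D_R$ converge to $h_i$. By \eqref{eq:fejer} and \eqref{eq:pigeon}, there are $l<l_0$ and $i\ne j$ with
\[
l\,(h_{i,R}-h_{j,R})^Tx_R\in\Lambda_R(\eps).
\]
For large $R$ this vector has length at least $r_0$, and it is shorter than $x_R$. This is a contradiction.
\end{proof}

\subsection{Wavelets with large frequency support}

\begin{lemma}\label{lem:large}
Suppose that $\beta_R\ge c$ for all large $R$. Then there are $x_R\in\R^d$, $m_R\in\cM_d$, and functions $\psi_R$ from a bounded subset of $\cD$, such that
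\[
|\langle e_{x_R}u_R,\bar m_R\psi_R\rangle|\ge c' >0.
\]
\end{lemma}
\begin{proof}
For $g,h\in H$ and $h'=ghg^{-1}$ we have the identity
\[
c_g\cdot\overline{c_g\circ h}=c_h\cdot\overline{c_{h'}\circ g}=:Z_{g,h},
\]
because both sides equal $\bar u\,(u\circ g)(u\circ h)(\bar u\circ gh)$. Moreover,
\[
\iint\|Z_{g,h}\|_2^2\,dh\,dg=\int_H\|c_g\|_2^4\,dg\ge c .
\]
The integrand is bounded and supported in a fixed compact set. By \eqref{eq:ch}, we retain a lower bound if we restrict to the pairs for which $\|c_g\|_A$, $\|c_h\|_A$ and $\|c_{h'}\|_A$ are at most a large constant.

Put $\nu_h=|\check c_h|$. Using one expression for $Z_{g,h}$ and the other for its conjugate, we obtain
\[
\|Z_{g,h}\|_2^2\le\int\nu_g(x)\nu_g(x')\nu_h(y)\nu_{h'}(y')\,\Psi(x-h^Tx'-y+g^Ty')\,dx\,dx'dy\,dy',
\]
where $\Psi(z)=|\langle\varphi_1,e_{-z}\rangle|$ decays rapidly. Write $g=ak$ with $a>0$ and $k$ orthogonal, and fix $k$ so that the lower bound persists. Then $h'$ depends on $h$ alone.

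Give the triples $(a,x,x')$ the measure $\nu_{ak}(x)\nu_{ak}(x')\frac{da}a\,dx\,dx'$. Give the triples $(h,y,y')$ the measure $\nu_h(y)\nu_{h'}(y')\,dh\,dy\,dy'$. With the above restriction, both measures have bounded mass, and the marginal of $a$ has bounded density. The relation
\[
|x-h^Tx'-y+ak^Ty'|\le C
\]
holds on a set of product measure at least $c$. By the Cauchy--Schwarz inequality, there are two triples $(a_i,x_i,x_i')$ with $|a_1-a_2|\ge c$ for which the relation holds simultaneously on a set of $(h,y,y')$ of measure at least $c$.

Eliminating $y'$ gives $y=z_0+h^Tx_R+O(1)$ on this set, with vectors $z_0$ and $x_R$ independent of $(h,y,y')$. Hence there is $z$ with $\int_H\nu_h(z+h^Tx_R)\,dh\ge c$. Put $u'=e_{x_R}u$ and $w=|\xi|^de_z\bar u$. We have shown that
\[
\int_H|\langle w,u'\circ h\rangle|^2\,dh\ge c,\qquad\|w\|_2\le C .
\]

Decompose $L^2(\Sp)$ into its pairwise inequivalent irreducible subspaces $\mathcal H_l$ under the rotations in $H$. For $d=1$ these are the even and the odd functions. Let $u'_{\tau,l}$ be the $\mathcal H_l$-component of $\theta\mapsto\int_0^\infty u'(r\theta)r^{-i\tau}\frac{dr}r$. Plancherel's theorem and Schur orthogonality bound the last integral by
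\[
C\,\|w\|_2^2\,\sup_{\tau,l}\frac{\|u'_{\tau,l}\|^2}{\dim\mathcal H_l}.
\]
Since $\|u'_{\tau,l}\|\le C$, we find $\tau$, an index $l$ with $\dim\mathcal H_l\le C$, and a unit vector $Y\in\mathcal H_l$ with $|\langle u',|\xi|^{-i\tau}\bar Y\rangle|\ge c$.

If $d\ge3$, then $Y$ is a spherical harmonic of bounded degree, and we take $m_R=|\xi|^{i\tau}$ and $\psi_R=\varphi_1\bar Y$. If $d\le2$, we may assume $|\xi|^{i\tau}Y\in\cM_d$. We take this function as $m_R$, and $\psi_R=\varphi_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Suppose first that $\beta_R\to0$ along a sequence, and let $\lf$ be the leaf from Lemma \ref{lem:small}. We can choose $R\to\infty$ and $r\to0$ so that $\langle a_{\lf,r}u,\bar u\rangle\ge c\beta$. Consider
\[
q_R(f)=\beta^{-1}N(\bar u)\,[a_{\lf,r}u,f].
\]
These seminorms are $O(r)$-narrow. By \eqref{eq:star}, $q_R\ge cN$. By \eqref{eq:wavelet}, $q_R(f)\le CN_R(f)$ if $\supp f\subset\cA_2$. So the limit $q$ satisfies $cN(f)\le q(f)\le C\sum_jN(g_jf)$. It is locally equivalent to $N$, and it is fibered by Lemma \ref{lem:narrow}.

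Otherwise Lemma \ref{lem:large} applies. Modulating $u$ does not affect \eqref{eq:wavelet}, so assume $x_R=0$. Let $\supp f\subset\cA_2$. Inequality \eqref{eq:star}, applied to the invariant norms $\|m_R\,\cdot\|_A$ and $N$, gives
\[
\|m_Rf\|_A\le C[u,f],\qquad N(f)\le CN(\bar u)\,[m_R\bar\psi_R,f]\le CN(\bar u)\|m_Rf\|_A .
\]
Together with \eqref{eq:wavelet}, this shows that for each such $f$ and all large $R$,
\begin{equation}\label{eq:chirp}
cN(f)\le N(\bar u_R)\,\|m_Rf\|_A\le CN(f),
\end{equation}
with constants independent of $f$.

If a subsequence of $m_R$ converges in $C^\infty(\cO)$, then $N$ is locally equivalent to $\|\cdot\|_A$. If not, then locally $m_R=e^{it_R\Theta_R}$ with $t_R\to\infty$ and $\nabla\Theta_R(\xi)=k_R\xi/|\xi|^2$ for orthogonal matrices $k_R$. This gradient map is injective, and its Jacobian has modulus $|\xi|^{-2d}$. The method of stationary phase gives
\[
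t_R^{-d/2}\|m_Rf\|_A\longrightarrow c\int|f|\,d^*\xi .
\]
By \eqref{eq:chirp}, $N$ is then locally equivalent to the fibered norm $\int|f|\,d^*\xi$.
\end{proof}

\section{Characterizing norms of type $L^1$ across all scales}

\subsection{Partitions of unity from the Banach space structure}

Let $\delta>0$. We call $g\in\cD$ \textbf{$\delta$-heavy for $v\in\cD$} if
\[
\sup_x|\langle v,e_xg\rangle|>\delta N^*(g).
\]

\begin{lemma}\label{lem:partition}
Let $\mathcal G\subset\cD$ be finite. For $v\in\cD$ let $I(v)\subset\mathcal G$ be the set of elements that are $\delta$-heavy for $v$. Then there are distributions $t_I$ on $\cO$ and modulation invariant seminorms $p_I$, indexed by the sets $I=I(v)$ with $N(v)\le1$, such that
\begin{enumerate}[i)]
\item $\sum_It_I=1$ and $\sum_Ip_I\le KN$;
\item $|\langle t_I,fg\rangle|\le p_I(f)N^*(g)$ for all $f,g\in\cD$;
\item $|\langle t_I,fg\rangle|\le\delta\,p_I(f)N^*(g)$ for all $f\in\cD$ and $g\in\mathcal G\setminus I$.
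\end{enumerate}
\end{lemma}
\begin{proof}
After passing to a subsequence in \eqref{eq:factor}, we have $\sup_{|x|\le k}N(T_k(e_xf)-e_xf)\to0$ for each $f$. Let $\mathbb E$ denote the average over $|x|\le k$, followed by $\Lim_k$. Put
\[
p_I(f)=\mathbb E\sum_{n:I(w_n)=I}|w_n^*(e_xf)|,\qquad B_I(f,g)=\mathbb E\sum_{n:I(w_n)=I}w_n^*(e_xf)\langle w_n,e_{-x}g\rangle .
\]
The mean $\mathbb E$ is translation invariant. So $p_I$ is modulation invariant, and $B_I(e_yf,g)=B_I(f,e_yg)$. Integrating in $y$ gives $B_I(af,g)=B_I(f,ag)$ for $a\in\cD$. Hence $B_I(f,g)=\langle t_I,fg\rangle$ for a distribution $t_I$. Properties i) to iii) follow from \eqref{eq:factor} and the definition of $I(w_n)$.
\end{proof}

We will combine this with a version of \eqref{eq:star} for distributions. Suppose that $|\langle t,fg\rangle|\le p(f)N^*(g)$ for all $f,g\in\cD$. Then
\begin{equation}\label{eq:star2}
|\langle t,\psi\rangle|\,N(f)\le\int_Hp\big(\psi\cdot(f\circ h)\big)\,dh\qquad(\psi,f\in\cD).
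\end{equation}
This follows from \eqref{eq:bidual} and the identity $\int_H\langle t,\psi\cdot(fg)\circ h\rangle\,dh=\langle t,\psi\rangle\langle f,g\rangle$.

For a small radius $\rho>0$ we write $\phi_\xi=\phi((\cdot-\xi)/\rho)$.

\subsection{Locally fibered norms}

In this subsection, $N$ is locally equivalent to a fibered norm $q$. The next lemma plays the role that Helson's translation lemma \cite[\S3.5]{Ru} plays in the theory of idempotent measures.

\begin{lemma}\label{lem:cover}
For every $\delta>0$ there is $M$ with the following property. Given $L$ and $r>0$, for all sufficiently small $\rho$ and all $v\in\cD$ with $N(v)\le1$, the set $\{\xi\in\cA_L:N(\phi_\xi v)>\delta\}$ lies within distance $r$ of a union of $M$ leaves.
\end{lemma}
\begin{proof}
Take any sequences $\rho_j\to0$ and $v_j$ with $N(v_j)\le1$. Let $\Sigma_\delta$ be the set of all points $\Lim\xi_j$, where $N(\phi_{\xi_j}v_j)\ge\delta$ for a set of $j$ in the ultrafilter, the bumps having radius $\rho_j$. We show that $\Sigma_\delta$ meets at most $M$ leaves, with $M$ independent of the sequences. This suffices. Indeed, if the lemma fails for some $L$ and $r$, we can choose $M+1$ points for each $j$, each at distance more than $r$ from the leaves of the preceding ones. Their limits lie on distinct leaves.

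\emph{Claim 1. In each annulus $\{t\le|\xi|\le4t\}$, the set $\Sigma_\delta$ meets at most $C/\delta$ leaves.}

Take points of $\Sigma_\delta$ in the annulus on distinct leaves. Choose smooth $\chi_i$ on the space of leaves, with disjoint supports and values in $[0,1]$, equal to one near these leaves. Let $\varphi$ be a dilate of $\varphi_2$ that equals one near the annulus. For the approximating bumps $\phi^i$ and $v=v_j$,
\[
\sum_iN(\phi^iv)\le C\sum_iq(\phi^i\chi_i\varphi v)\le C\sum_iq(\chi_i\varphi v)\le Cq(\varphi v)\le C .
\]

\emph{Claim 2. There are $l_0$ and $\delta'>0$, depending only on $\delta$, such that for every finite $Z\subset\Sigma_\delta$ there is $1\le l\le l_0$ for which a proportion $\delta'$ of the tuples in $Z^{2l+1}$ satisfy $\xi_0-\xi_1+\dots+\xi_{2l}\in\Sigma_{\delta'}$.}

There are only finitely many tuples, so we may argue for fixed $j$ and $v=v_j$, with $N(\phi_\xi v)\ge\delta$ on $Z$. Take $k$ so large that $\sum_n|w_n^*(\phi_\xi v)|\ge\delta/2$ for all $\xi\in Z$. The function $\nu(x,n)=\check\phi_0(x)\,w_n^*(e_{-x}v)$ defines a complex measure on $\R^d\times\mathbb N$ of norm at most $K\|\phi\|_A$. For every $\zeta\in\R^d$,
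\[
w_n^*(\phi_\zeta v)=\int\nu(x,n)\,e_x(\zeta)\,dx .
\]
Choose unimodular numbers $\epsilon_\xi(n)$ with $\epsilon_\xi(n)w_n^*(\phi_\xi v)\ge0$. Let $G(x,n)$ be the average of $\epsilon_\xi(n)e_x(\xi)$ over $\xi\in Z$. Then $|G|\le1$ and $\int G\,d\nu\ge\delta/2$.

Since $|G|(1-|G|^2)^{l_0}\le l_0^{-1/2}$, we can fix $l_0$ so that
\[
\Big|\int G\big(1-(1-|G|^2)^{l_0}\big)\,d\nu\Big|\ge\delta/4 .
\]
Hence $|\int G|G|^{2l}\,d\nu|\ge2^{-l_0-2}\delta$ for some $1\le l\le l_0$. Expanding the product, we see that the average over $Z^{2l+1}$ of $K\,N(\phi_{\xi_0-\xi_1+\dots+\xi_{2l}}v)$ is at least $2^{-l_0-2}\delta$. Each term is at most $K\|\phi\|_A$, and Claim 2 follows.

Call $Z\subset\cO$ lacunary if the moduli of any two of its points differ by a factor of at least $8l_0$.

\emph{Claim 3. If $Z\subset\Sigma_\delta$ is lacunary and sufficiently large, there are $Z'\subset Z$ with $\#Z'\ge c_\delta\#Z$, a vector $\zeta$ and a sign, such that the points $\zeta\pm\xi$, $\xi\in Z'$, lie on one leaf and in the affine hull of $Z$.}

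Among the tuples of Claim 2, discard those with a repeated entry. In each remaining tuple, $\xi_0$ or $\xi_1$ is not the largest entry. So there is $i\in\{0,1\}$ such that a proportion $\delta'/4$ of all tuples remain and have $\xi_i$ non-maximal. Fix the other entries so that at least $\delta'\#Z/4$ such values of $\xi_i$ are left. The alternating sums are affine combinations of points of $Z$, and they lie in $\Sigma_{\delta'}$. Their moduli are within a factor $2$ of the modulus of the largest fixed entry. Now apply Claim 1 with $\delta'$.

Suppose finally that $\Sigma_\delta$ meets very many leaves. By Claim 1, it contains a large lacunary set $Z$ whose points lie on distinct leaves. For $d=1$ leaves are points, and Claim 3 is a contradiction. For $d\ge2$, Claim 3 gives a large subset $Z'$ contained in an affine line. Applying Claim 3 to $Z'$, we find two distinct points of that line on one leaf. So the line passes through the origin, contrary to the choice of $Z$.
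\end{proof}

\begin{proposition}\label{prop:fibered}
If $N$ is locally equivalent to a fibered norm, then it is equivalent to a fibered norm.
\end{proposition}
\begin{proof}
Let $\delta>0$, to be fixed below, and take $M$ from Lemma \ref{lem:cover}. Let $L$ be large, let $r=4^{-L}$, and let $\rho\le r$ be sufficiently small.

Take a smooth partition of unity $(\vartheta_\xi)$ on $\R^d$, indexed by $\xi\in\frac\rho{2d}\Z^d$, of the form $\vartheta_\xi=\vartheta((\cdot-\xi)/\rho)$ with a fixed $\vartheta$ supported in the unit ball. Apply Lemma \ref{lem:partition} to $\mathcal G=\{\vartheta_\xi:\xi\in\cA_{L+2}\}$. If $\vartheta_\xi$ is $\delta$-heavy for $v$, then $N(\phi_\xi v)>\delta$, because $\phi_\xi\vartheta_\xi=\vartheta_\xi$. So for each $I$, the centers of the elements of $I$ lie within distance $r$ of $M$ leaves $\lf_1,\dots,\lf_M$. Put
\[
b_{I,i}=a_{\lf_i,2r}\prod_{i'<i}(1-a_{\lf_{i'},2r}),\qquad b_I=\sum_{i=1}^Mb_{I,i}.
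\]
Then $0\le b_I\le1$, and $b_I=1$ on the support of each element of $I$. Define
\[
t=\sum_Ib_It_I,\qquad p(f)=\sum_{I,i}p_I(b_{I,i}f).
\]
We have $|\langle t,fg\rangle|\le p(f)N^*(g)$ and $p\le C_MN$.

Next we estimate
\[
\langle1-t,\varphi_L\rangle=\sum_I\sum_{\vartheta_\xi\in\mathcal G\setminus I}\big\langle t_I,(1-b_I)\varphi_L\phi_\xi\cdot\vartheta_\xi\big\rangle .
\]
The function $(1-b_I)\varphi_L$ takes values in $[0,1]$, and its derivatives are bounded in terms of $M$ and $L$. For small $\rho$ it therefore agrees on $\supp\phi_\xi$ with a multiplier of norm at most $2$. By Lemmas \ref{lem:partition} and \ref{lem:calderon},
\[
|\langle1-t,\varphi_L\rangle|\le2\delta K\sum_\xi N(\phi_\xi)N^*(\vartheta_\xi)\le2\delta K\sum_\xi[\vartheta_\xi,\phi_\xi]\le C\delta\sum_\xi\frac{\rho^d}{|\xi|^d}\le C\delta L .
\]
Here the sums run over the lattice points in $\cA_{L+2}$. We used that only a set of $h$ of measure $O(\rho^d/|\xi|^d)$ contributes to $[\vartheta_\xi,\phi_\xi]$. The constant $C$ does not depend on $\delta$. Since $\langle1,\varphi_L\rangle\ge L$, we can fix $\delta$ so that $|\langle t,\varphi_L\rangle|\ge L/2$.

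Now put
\[
q_L(f)=\frac1L\int_Hp\big(\varphi_L\cdot(f\circ h)\big)\,dh .
\]
By \eqref{eq:star2}, $q_L\ge N/2$. For fixed $f$, the integrand is at most $C_MN(f)$ and is supported on a set of measure $O(L)+O_f(1)$. Hence $\Lim_Lq_L\asymp N$. Each $q_L$ is $O(2^{-L})$-narrow, so Lemma \ref{lem:narrow} finishes the proof.
\end{proof}

\subsection{Norms that are locally equivalent to $L^1$}

In this subsection, $N$ is locally equivalent to $\|\cdot\|_A$. Thus
\begin{equation}\label{eq:localA}
\|g_jf\|_A\asymp N(g_jf),\qquad\|f\|_\infty\le CN(f),
\end{equation}
uniformly in $j$ and $f$. We call $j$ a \emph{$\delta$-heavy scale} of $v$ if $g_j$ is $\delta$-heavy for $v$. Let $U=\{h\in H:2^{-3}\le|h|\le2^3\}$.

\begin{lemma}\label{lem:blowup}
For $M\in\mathbb N$, let $v_M\in\cD$ satisfy $N(v_M)\le1$, and let $J_M$ be a set of $M$ distinct $\delta$-heavy scales of $v_M$. Let $0\neq f\in\cD$. Then there is $m\in\cM_d$ such that
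\begin{enumerate}[i)]
\item a subsequence of $e_{x_M}v_M(2^{j_M}\cdot)$, for suitable $x_M\in\R^d$ and $j_M\in J_M$, converges in $\cD'$ to a nonzero multiple of $\bar m$;
\item $\|mf\|_A\le CN(f)$, with $C$ independent of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: Selecting a wavelet and a scale.} Fix $M$, and write $v=v_M$ and $J=J_M$. Consider the compact family consisting of the functions $v\circ h$, $g_{j+i}$ and $f_j=f(2^{-j}\cdot)$, where $h\in U$, $j\in J$ and $|i|\le M$. Let $\varphi_L=1$ on all their supports, and put $u_n(\xi)=w_n^*(\phi_\xi\varphi_L)$.

Then $\check u_n(x)=\check\phi_0(x)\,w_n^*(e_x\varphi_L)$. For $f'$ in the family, comparing $\check u_n*\check f'$ with $\check\phi_0(x)\,w_n^*(e_xf')$ gives
\[
\sum_n\|u_nf'\|_A\le K\|\phi\|_AN(f')+K\,N(\varphi_L)\int\|\check\phi_0(\cdot-y)-\check\phi_0\|_1\,|\check f'(y)|\,dy .
\]
The last term tends to zero as $\rho\to0$, uniformly over the family and in $k$. Fix $\rho$ so that $\sum_n\|u_nf'\|_A\le CN(f')$ on the family. Then fix $k$ so large that, using \eqref{eq:localA},
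\[
\sum_n|u_n(\xi)|\ge\tfrac12N(\phi_\xi\varphi_L)\ge c\qquad(\xi\in\cA_L).
\]

Let $\omega(t)=\min(t,1/t)$. For $a\in\cD$ put
\[
Q_j(a)=\|a\|_A^{-1}\iint\omega(2^j|x-y|)\,|\check a(x)|\,|\check a(y)|\,dx\,dy,
\]
with $Q_j(0)=0$. Then $\sum_{j\in\Z}Q_j(a)\le C\|a\|_A$. Hence the quantities
\[
\int_U\Big(\|u_n\,(v\circ h)\|_A+M\,Q_j\big(u_n\,(v\circ h)\big)\Big)dh+\sum_{|i|\le M}2^{-|i|}\|u_ng_{j+i}\|_A+\frac{\|u_nf_j\|_A}{N(f)}
\]
have sum at most $CM$ over all $n$ and all $j\in J$. The quantities $\langle|u_n|,g_j\rangle$ have sum at least $cM$. So for some pair $(n,j)$ with $\langle|u_n|,g_j\rangle>0$, the first quantity is at most $C$ times the second.

Dilate $u_n$ and $v$ by $2^j$, and normalize $u_n$. Call the results $u_M$ and $v_M$, and put $a_{M,h}=u_M\cdot(v_M\circ h)$. Then $\langle|u_M|,g_0\rangle=1$, and
\begin{gather*}
\|u_Mg_i\|_A\le C2^{|i|}\quad(|i|\le M),\qquad\|u_Mf\|_A\le CN(f),\\
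\int_U\|a_{M,h}\|_A\,dh\le C,\qquad\int_UQ_0(a_{M,h})\,dh\le C/M .
\end{gather*}

\emph{Step 2: Passing to the limit.} We have $\|u_Mg_0\|_2\ge c$ and $\|u_Mg_0\|_A\le C$, so $|(u_Mg_0)^\vee|\ge c$ at some point. Modulations of $u_M$ and $v_M$ preserve all the estimates above. We may thus assume
\[
\Big|\int u_Mg_0\,d\xi\Big|\ge c,\qquad|\langle v_M,g_0\rangle|\ge\delta N^*(g_0).
\]
For each $\psi\in\cD$, the sequences $\psi u_M$ and $\psi v_M$ are bounded in $\|\cdot\|_A$. Along a subsequence, $u_M\to u$ and $v_M\to v$ in $\cD'$. The limits are continuous functions on $\cO$, neither vanishes identically on $\cA_1$, and $v$ is bounded by \eqref{eq:localA}.

We claim that for $\psi\in\cD$,
\begin{equation}\label{eq:product}
\int\psi\,a_{M,h}\,d\xi\longrightarrow\int\psi\,u\,(v\circ h)\,d\xi\qquad\text{in }L^1(U,dh).
\end{equation}
For large fixed $L$, the left side equals
\[
\iint(\varphi_Lu_M)^\vee(x)\,(\varphi_Lv_M)^\vee(y)\,\check\psi(-x-h^Ty)\,dx\,dy .
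\]
The first two factors are bounded in $L^1$ and converge locally uniformly. Moreover $\int_U|\check\psi(-x-h^Ty)|\,dh\to0$ as $|x|+|y|\to\infty$. This proves \eqref{eq:product}.

Pass to a further subsequence. For almost every $h\in U$ we then have $Q_0(a_{M,h})\to0$, and \eqref{eq:product} holds pointwise for a countable dense set of $\psi$. By Fatou's lemma we also have $\liminf_M\|a_{M,h}\|_A<\infty$.

Fix such an $h$. Along a subsequence with bounded norms, the measures $|\check a_{M,h}|\,dx$ converge vaguely to a measure $\mu$ with $\iint\omega(|x-y|)\,d\mu\,d\mu=0$. So $\mu$ is concentrated at one point, and so is any vague limit of $\check a_{M,h}\,dx$. We conclude that
\begin{equation}\label{eq:atom}
u\cdot(v\circ h)=\lambda(h)\,e_{x(h)}\quad\text{on }\cO,\qquad\text{for almost every }h\in U .
\end{equation}

\emph{Step 3: Identifying the limits.} The left side of \eqref{eq:atom} is not identically zero for $h$ in a nonempty open subset of $U$. Hence $u$ and $v$ vanish nowhere, and $\lambda(h)\neq0$ almost everywhere.

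The $h\in H$ for which $v\circ h$ is a nonzero multiple of some $e_xv$ form a subgroup. By \eqref{eq:atom}, it contains almost all of a translate of $U$, so it equals $H$. In particular $v(2\xi)=\lambda e_x(\xi)v(\xi)$ for some $\lambda$ and $x$. Replacing $v$ by $e_{-x}v$, and modulating the $v_M$ accordingly, we get $v(2\xi)=\lambda v(\xi)$.

Dilation by $2$ commutes with every $h\in H$. So a relation $v\circ h=\lambda'e_{x'}v$ now forces $e_{2x'}=e_{x'}$, that is, $x'=0$. As $v$ is bounded, it is a nonzero multiple of $\bar m$ for some $m\in\cM_d$. This is i). By \eqref{eq:atom}, $u=c'e_ym$ for some $y$, and $|c'|\ge c$ because $|\int ug_0\,d\xi|\ge c$. Since $\|uf\|_A\le\liminf\|u_Mf\|_A$, we obtain ii).
\end{proof}

\begin{proposition}\label{prop:BL}
If $N$ is locally equivalent to $\|\cdot\|_A$, then either $N(f)\asymp\sum_j\|g_jf\|_A$, or $N(f)\asymp\|mf\|_A$ for some $m\in\cM_d$.
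\end{proposition}
\begin{proof}
Fix $\delta>0$ with $\delta KN(g_0)N^*(g_0)\le\frac12\langle g_0,g_0\rangle$.

Suppose first that every $v$ with $N(v)\le1$ has at most $M$ $\delta$-heavy scales. Apply Lemma \ref{lem:partition} to $\mathcal G=\{g_j:|j|\le L\}$. Let $t_j$ and $p_j$ be the sums of the $t_I$ and of the $p_I$ over all $I$ containing $g_j$. Then $\sum_jp_j\le MKN$. By part iii) of that lemma, $|\langle t_j,g_j^2\rangle|\ge\frac12\langle g_0,g_0\rangle$. Now \eqref{eq:star2} gives
\[
N(g_jf)\le C\int_Hp_j\big(g_j^2\cdot(g_jf)\circ h\big)\,dh\le C\int_Up_j(f\circ h)\,dh .
\]
Summing over $j$ and letting $L\to\infty$, we get $\sum_jN(g_jf)\le CM\,N(f)$. The reverse inequality is trivial, so \eqref{eq:localA} gives the first alternative.

Otherwise Lemma \ref{lem:blowup} applies, and provides some $m$. By part i) and \eqref{eq:bidual}, $N(\bar mg)\le C\|g\|_A$ for all $g\in\cD$. In other words, $N(f)\le C\|mf\|_A$.

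In particular, $v_M=c\,\bar m\varphi_{3M}$ satisfies $N(v_M)\le1$ for a small constant $c$. The scales $1,\dots,M$ are $\delta'$-heavy for $v_M$, with a fixed $\delta'>0$. Apply Lemma \ref{lem:blowup} to this sequence and an arbitrary $f$. Every limit as in part i) is a multiple of some $e_y\bar m$, so the lemma returns the same $m$. Hence $\|mf\|_A\le CN(f)$ for all $f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume $s=0$. The implication (b) $\Rightarrow$ (a) was noted in Section 2.

\underline{Proof of (a) $\Rightarrow$ (c):} By Propositions \ref{prop:local}, \ref{prop:fibered} and \ref{prop:BL}, $N$ is equivalent to (B), to (L), or to a fibered norm. For $d=1$ a fibered norm is a multiple of (F), by Lemma \ref{lem:fibered}. This proves the implication in dimension one. For $d\ge2$, a fibered norm of type $L^1$ equals $\int q_1(f_\theta)\,d\theta$, with $q_1$ of type $L^1$ in dimension one. Recall that $\widehat{R_\theta F}=f_\theta$. The three possibilities for $q_1$ therefore give (F), (RB) and (RL).

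\underline{Proof of (c) $\Rightarrow$ (b):} For (F), the completion is $L^1(d^*\xi)$. For (L), it is isometric to the hyperplane of functions with integral zero in $L^1(\R^d)$. For (B), the embedding $f\mapsto((g_jf)^\vee)_j$ into $\ell^1(L^1)$ has the bounded left inverse
\[
(F_j)_j\mapsto\sum_j(g_{j-1}+g_j+g_{j+1})\widehat F_j .
\]
For (RB) and (RL), the completion is the Bochner space $L^1(X_1)$ over a hemisphere, where $X_1$ is the one-dimensional completion. Since $X_1$ is complemented in $L^1$, so is $L^1(X_1)$.

\underline{Inequivalence:} For $|\xi|=1$ and $\rho\to0$, the norm of $\phi_\xi$ is comparable to $\rho^d$ for (F), to $\rho^{d-1}$ for (RB) and (RL), and to $1$ for (B) and (L). The norm (B) of $\bar m\varphi_L$ is unbounded in $L$, whereas $\|m\bar m\varphi_L\|_A$ is bounded. If $\|m'\bar m\varphi_L\|_A$ is bounded, then $m'\bar m$ is the Fourier transform of a finite measure. It is then continuous at the origin, which forces $m'=m$. Finally, equivalent norms of the form \eqref{eq:fibered} have equivalent $q_1$. \qed

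\section{Determining spaces and symmetry groups: Applications}

\subsection*{An intrinsic description of the coorbit spaces}

The spaces $\dot B^s_{1,1}$ are the weighted $L^1$ coorbit spaces of the similitude group, and wavelet bases identify them with $\ell^1$ \cite{Me}. Every other space in Theorem \ref{thm:main} contains a copy of $L^1[0,1]$, and $\ell^1$ does not.

\begin{corollary}
A homogeneous norm of order $s$ has completion isomorphic to $\ell^1$ if and only if it is equivalent to the norm of $\dot B^s_{1,1}$.
\end{corollary}

\subsection*{Compatible dilations}

Following \cite{FR}, call $B\in GL(d,\R)$ compatible with a norm if $\|F\circ B\|\asymp\|F\|$ on $\mathcal T$.

\begin{corollary}\label{cor:compatible}
The compatible matrices of any homogeneous norm of type $L^1$ form a closed group. For the norms {\rm(F), (B), (RB)} and {\rm(RL)} this group is $GL(d,\R)$. For the norm {\rm(L)} with symbol $m_s=|\xi|^sm$, it consists of those $B$ for which $(m_s\circ B^T)/m_s$ is constant.
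\end{corollary}
\begin{proof}
The cases (F) and (B) are standard. For the Radon norms, note that $(f\circ B)_\theta$ is a dilate of $f_{\theta'}$, where $\theta\mapsto\theta'=B\theta/|B\theta|$ is a diffeomorphism of the sphere.

In case (L), compatibility means $\|af\|_A\asymp\|f\|_A$ for $a=(m_s\circ B^T)/m_s$. Testing with $f=\varphi_L$ shows that $a$ extends continuously to the origin. Since $a$ is homogeneous of degree zero, it is constant. The converse is clear.
\end{proof}

\subsection*{Spaces of type $L^\infty$}

\begin{corollary}
Suppose that the completion of a homogeneous norm is isomorphic to a complemented subspace of $C(\Omega)$, for a compact space $\Omega$. Then, for some $t\in\R$, the norm is equivalent to one of
\[
\sup_\xi|\xi|^t|\widehat F(\xi)|,\qquad\|F\|_{\dot B^t_{\infty,\infty}},\qquad\big\||D|^tm(D)F\big\|_\infty,
\]
or to the supremum over $\theta$ of one of the last two norms in dimension one, applied to $R_\theta F$.
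\end{corollary}
\begin{proof}
Reduce to an invariant norm $N$ with completion $X$. Partitions of unity on $\Omega$ give operators $T_k\to\mathrm{id}$ on $X$ that factor uniformly through spaces $\ell^\infty_n$. Their adjoints factor uniformly through spaces $\ell^1_n$, and $T_k^*g\to g$ in the weak* topology.

Let $P_jf=S_j(\varphi_jf)$. These operators are uniformly bounded on $X$. As in the proof of Lemma \ref{lem:calderon}, $P_j^*$ maps $X^*$ into $\cD$. It takes bounded weak* convergent sequences to convergent sequences in $\cD$. Also $P_j^*g\to g$ for $g\in\cD$. A diagonal sequence $P_j^*T_{k(j)}^*$ therefore shows that $N^*$ is of type $L^1$.

So $N^*$ belongs to the list of Theorem \ref{thm:main}. Since $N\asymp N^{**}$, the norm $N$ is equivalent to the dual of a norm in that list, and these duals are the stated norms.
\end{proof}

\subsection*{Norms that are not of type $L^1$}

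Theorem \ref{thm:main} reduces the question whether a homogeneous space is of type $L^1$ to a comparison with five explicit norms.

For $1\le k\le d-2$, consider the $L^1$ norm of the $k$-plane transform of $|D|^sF$. It assigns a value comparable to $\rho^k$ to the bump $\phi_\xi$ with $|\xi|=1$. No norm in the list does so. Hence this norm is not of type $L^1$, in contrast to the hyperplane case. In particular, the closure of the image of $\mathcal T$ under the $k$-plane transform is not complemented in $L^1$.

For $k\ge1$ and $d\ge2$, the Sobolev norm $\sum_{|\alpha|=k}\|\partial^\alpha F\|_1$ is comparable to $1$ on these bumps. It is compatible with all matrices, which excludes (L) by Corollary \ref{cor:compatible}, and it is well known to differ from (B). So it is not of type $L^1$ either. This is the homogeneous form of a known fact; compare \cite{PW}.

\begin{remark}
Theorem \ref{thm:main} concerns the similitude group only. For other admissible dilation groups the list is different. For the diagonal group, for instance, it contains all projective tensor products of the three one-dimensional families. We do not know the classification for general admissible groups, including the shearlet groups.
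\end{remark}

\end{document}
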